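\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title[An optimal Lyapunov bound in high dimensions]{An optimal Lyapunov bound for the central limit theorem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gaussian approximation, over rectangles, of a scaled sum of $n$ independent centered random vectors $X_1,\dots,X_n$ in $\R^d$. If the sum has unit variances and its covariance matrix has smallest eigenvalue $\sigma_*^2$, we show that the error is at most
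$$
\frac{C(\log d)^{3/2}}{\sigma_*^2\,n^{3/2}}\max_{j\le d}\sum_{i=1}^n\E|X_{ij}|^3
+\P\Big(\max_{i\le n}\|X_i\|_\infty>\sigma_*\sqrt{n/\log d}\Big).
$$
As in the classical Berry--Esseen theorem, the leading term involves only third moments of single coordinates, with no envelope constant and no $\log n$ factor. The powers of $\log d$ and $\sigma_*$ and the truncation level are optimal. The result follows from a finer bound that separates covariance mismatch, skewness and fourth moments, and that has the optimal coefficient for each of the three.
\end{abstract}
\maketitle

\section{Introduction}
Let $X_1,\dots,X_n$ be independent centered random vectors in $\R^d$ with finite second moments. Put $\xi_i:=X_i/\sqrt n$, $W:=\sum_{i=1}^n\xi_i$ and $\Sigma_W:=\Cov(W)$. Fix a positive definite matrix $\Sigma$ with unit diagonal and smallest eigenvalue $\sigma_*^2$. Our object is
$$
\varrho_\Sigma:=\sup_{A\in\mathcal R}|\P(W\in A)-\P(Z\in A)|,\qquad Z\sim N(0,\Sigma),
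$$
where $\mathcal R$ is the class of rectangles in $\R^d$. We write $L:=\log d$, $g:=\E\|Z\|_\infty\le C\sqrt L$, $D:=\|\Sigma-\Sigma_W\|_\infty$, and
$$
\Lambda:=\max_j\sum_{i}\E|\xi_{ij}|^3,\qquad
\gamma_3:=\max_{j,k,l}\Big|\sum_{i}\E\xi_{ij}\xi_{ik}\xi_{il}\Big|,\qquad
\gamma_4:=\max_j\sum_{i}\E\xi_{ij}^4 .
$$

In one dimension, the Berry--Esseen theorem bounds the error by the Lyapunov fraction $\Lambda$ alone. The high-dimensional theory, initiated in \cite{CCK13,CCK17}, has instead been expressed through the size of $\|\xi_i\|_\infty$. Suppose that $\|\xi_i\|_\infty\le\delta$ for all $i$. Following \cite{FK21,KR20,L22}, Chernozhukov, Chetverikov and Koike \cite[Theorem 2.1]{CCK23} proved
\begin{equation}\label{eq:cck}
\varrho_\Sigma\le C\left\{\mathcal L\left(\frac{LD}{\sigma_*^2}+\frac{L^{3/2}\sqrt{\gamma_4}}{\sigma_*^2}+\frac{L^2\delta^2}{\sigma_*^2}\right)+\frac{L^{3/2}\delta}{\sigma_*}\right\},
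\end{equation}
where $\mathcal L\ge1$ is a logarithmic factor, typically of order $\log n$. For $\Sigma=\Sigma_W$, Aronow and Lopatto \cite{AL} obtained $C\delta L^{3/2}/\sigma_*^2$. The dependence on $\sigma_*$ was removed, at a logarithmic cost, in \cite{LM,CCKKa}. He and Cheng \cite{HC} then proved
\begin{equation}\label{eq:hc}
\varrho_{\Sigma_W}\le C\delta gL,
\end{equation}
which is the best possible bound in terms of $(\delta,g,d)$. The closest result to ours is due to Chernozhukov, Chetverikov, Kato and Koike \cite[Theorem 3A]{CCKKb}. With $\mathsf c:=1-\max_{j\ne k}|\Sigma_{jk}|\ge\sigma_*^2$, it gives
\begin{equation}\label{eq:gap}
\varrho_{\Sigma_W}\le Cg\left(\frac{g^2\gamma_3}{\mathsf c^{4}}+\frac{g^3\gamma_4}{\mathsf c^{7}}+\frac{\delta}{\mathsf c^{17/6}}\right),
\end{equation}
and that paper allows $\Sigma\ne\Sigma_W$ at the cost $CLD/\mathsf c$. Each of these bounds contains a term linear in $\delta$. Such a term dominates when the observations are occasionally large although their moments are moderate.

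We show that in the non-degenerate case this term is unnecessary. As long as $\delta\le\sigma_*/\sqrt L$, which is far weaker than what \eqref{eq:cck} needs in order to be informative when $d$ is large, we prove
\begin{equation}\label{eq:intro1}
\varrho_\Sigma\le Cg\left(\frac{L^{1/2}D}{\sigma_*}+\frac{L\gamma_3}{\sigma_*^2}+\frac{L^{3/2}\gamma_4}{\sigma_*^3}+\frac{\Lambda}{\sigma_*^2}\right),
\end{equation}
and consequently
\begin{equation}\label{eq:intro2}
\varrho_\Sigma\le C\left(\frac{LD}{\sigma_*}+\frac{L^{3/2}\Lambda}{\sigma_*^2}\right).
\end{equation}
Compared with \eqref{eq:cck}, the bound \eqref{eq:intro2} drops the factor $\mathcal L$ and both envelope terms. It also replaces $\sqrt{\gamma_4}$ by $\Lambda$ and gains a factor $\sigma_*$ in the covariance term. Both of its terms are optimal, and so is the restriction on $\delta$.

The gain over \eqref{eq:cck}--\eqref{eq:gap} can be a power of $n$. For example, let $\Sigma=\Sigma_W$, let $\sigma_*$ be bounded away from zero, and suppose that $\E|X_{ij}|^3\le C$ and $|X_{ij}|\le n^{a}$ with $a<1/2$. The earlier bounds are then at least of order $n^{a-1/2}$, whereas \eqref{eq:intro2} is of order $L^{3/2}n^{-1/2}$ once $L\le\sigma_*^2n^{1-2a}$.

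The main difficulty is that we must smooth the rectangle at a scale much smaller than the jumps of $W$. Derivatives of the smoothed indicator are then unstable under the addition of one summand. We therefore assign to each face of the rectangle a deterministic weight that controls the \emph{expected} derivatives across that face, at all small scales simultaneously. The key estimate is that these weights sum to $O(g)$. It says that only boundedly many faces, on average, lie within distance $\sigma_*/\sqrt L$ of $W$ when $W$ is near the boundary. We prove it directly for the non-Gaussian sum, using bounded substitutes for the Gaussian scores $(\Sigma^{-1}Z)_j$. The weights are then used along the interpolation introduced in \cite{AL}.

Section \ref{sec:main} states the approximation results and the lower bounds. Section \ref{sec:smooth} presents the local smoothing inequalities. Sections \ref{sec:pf-main} and \ref{sec:pf-smooth} contain the proofs, and Section \ref{sec:aux} contains auxiliary lemmas.

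\subsection{Notation}
We assume $d\ge3$. For vectors and matrices, $\|\cdot\|_\infty$ is the largest absolute entry, and $\|\cdot\|_1$ is the sum of absolute entries. We write $\nabla^mf[v^1,\dots,v^m]$ for the $m$th derivative as a multilinear form, and $x_+:=x\vee0$. The standard normal density and distribution function are $\varphi$ and $\Phi$. The vector $N\sim N(0,I_d)$ is independent of everything else. A prime on a summand denotes an independent copy, and a superscript $(i)$ on a sum means that its $i$th summand is deleted. By Jensen's inequality,
\begin{equation}\label{eq:glow}
g\ge\sqrt{2/\pi},\qquad \sigma\sqrt L\le Cg\quad\text{whenever }\Sigma\succeq\sigma^2I_d .
\end{equation}

\section{Gaussian Approximations}\label{sec:main}
We begin with bounded vectors.

\begin{theorem}[Gaussian Approximation, Bounded Case]\label{t1}
Suppose that, for some $\kappa>0$,
\begin{equation}\label{eq:env}
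\max_{i\le n}\|X_i\|_\infty\le\kappa\,\sigma_*\sqrt{n/\log d}\qquad\text{almost surely}.
\end{equation}
Then
$$
\varrho_\Sigma\le Cg\left\{\frac{(\log d)^{1/2}}{\sigma_*}D+\frac{\log d}{\sigma_*^2}\gamma_3+\frac{(\log d)^{3/2}}{\sigma_*^3}\gamma_4+\frac{\Lambda}{\sigma_*^2}\right\},
$$
where $C$ depends only on $\kappa$.
\end{theorem}

Truncation turns this into a Lyapunov bound with no boundedness assumption.

\begin{theorem}[Lyapunov Bound]\label{t2}
For every $\kappa>0$,
$$
\varrho_\Sigma\le Cg\left\{\frac{(\log d)^{1/2}}{\sigma_*}D+\frac{\log d}{\sigma_*^2}\Lambda\right\}
+\P\Big(\max_{i\le n}\|X_i\|_\infty>\kappa\,\sigma_*\sqrt{n/\log d}\Big),
$$
where $C$ depends only on $\kappa$.
\end{theorem}

\begin{remark}[Relation to Previous Work]
The bound \eqref{eq:cck} is informative only if $D\le1$ and $\delta\le\sigma_*L^{-3/2}$. In that case \eqref{eq:env} holds with $\kappa=1$, and $\Lambda\le\sqrt{2\gamma_4}$. Hence Theorem \ref{t2} implies \eqref{eq:cck}. It also improves on \eqref{eq:hc} whenever \eqref{eq:env} holds and $\Lambda\ll\delta\sigma_*^2$.

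Theorem \ref{t1} replaces $\delta$ in \eqref{eq:gap} by $\Lambda$, which never exceeds $\delta$ when $\Sigma=\Sigma_W$. If $g\asymp\sqrt L$ and $\mathsf c\asymp\sigma_*^2$, it also lowers the powers of $1/\sigma_*$ in the four terms from $2,8,14,17/3$ to $1,2,3,2$. On the other hand, \eqref{eq:hc} and \eqref{eq:gap} apply to singular covariance matrices, and our theorems do not contain them.
\end{remark}

\begin{corollary}[Gaussian Approximation under Simple Conditions]\label{c1}
Suppose that $\Sigma=\Sigma_W$ and that $n^{-1}\sum_i\E|X_{ij}|^3\le b$ for all $j$. Then
$$
\varrho_\Sigma\le\frac{Cb(\log d)^{3/2}}{\sigma_*^2\sqrt n}+R,
$$
where $C$ is a universal constant and
\begin{itemize}
\item[(i)] $R=0$ if $|X_{ij}|\le\sigma_*\sqrt{n/\log d}$ for all $i,j$;
\item[(ii)] $R=2nd\exp(-\sigma_*\sqrt{n/\log d}/B)$ if $\E e^{|X_{ij}|/B}\le2$ for all $i,j$;
\item[(iii)] $R=(B/\sigma_*)^q(\log d)^{q/2}n^{1-q/2}$ if $n^{-1}\sum_i\E\|X_i\|_\infty^q\le B^q$.
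\end{itemize}
\end{corollary}

In case (iii) with fixed $q>3$, the envelope $B$ enters only through a term of order smaller than $n^{-1/2}$ in $n$. The corresponding bound in \cite[Corollary 2.1]{CCK23} requires $q\ge4$ and has $B$ in its $n^{-1/2}$ terms. The bound of \cite{KR20} allows $q=3$, but its leading term involves $\E\|X_i\|_\infty^3$ and higher powers of $\log d$.

The last result of this section shows that the coefficients above cannot be reduced.

\begin{proposition}[Lower Bounds]\label{p1}
There are universal constants $c,m_0>0$ with the following property. Let $d=m^2$ with $m\ge m_0$, let $0<\sigma_*\le1$, and let $0<\kappa\le L/4$. Then there is a matrix $\Sigma$ with smallest eigenvalue $\sigma_*^2$ and $g\asymp\sqrt L$ such that each of the following holds for some $n$ and some $X_1,\dots,X_n$ satisfying \eqref{eq:env}:
\begin{itemize}
\item[(i)] $\varrho_\Sigma\ge cLD/\sigma_*>0$, with $\Lambda/D$ as small as we please;
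\item[(ii)] $D=0$ and $\varrho_\Sigma\ge ce^{c\kappa}L^{3/2}\Lambda/\sigma_*^2$;
\item[(iii)] $D=\gamma_3=0$, $\Lambda\le2\gamma_4\sqrt L/(\kappa\sigma_*)$ and $\varrho_\Sigma\ge cL^2\gamma_4/\sigma_*^3$.
\end{itemize}
\end{proposition}

\begin{remark}[Optimality]
By (i) and (ii), both coefficients in Theorem \ref{t2} are sharp in $d$ and $\sigma_*$ jointly. By (ii), the constant must grow at least exponentially in $\kappa$. Thus the level $\sigma_*\sqrt{n/\log d}$ cannot be raised by an unbounded factor.

Each of the first three terms in Theorem \ref{t1} is attained while the others are negligible. To see this, use (i), then (ii) with small $\kappa$, and then (iii) with $\kappa=1$, taking $d$ large. The fourth term is attained when $\sigma_*=1$, by independent signs \cite[Corollary 3B]{CCKKb}. We do not know its optimal power of $\sigma_*$ under cancellation of third moments. This does not affect Theorem \ref{t2}, where that term is absorbed.
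\end{remark}

\section{Local Smoothing Inequalities}\label{sec:smooth}
Fix $K>0$ and $0<\sigma\le1$, and put
$$
\delta_0:=K\sigma/\sqrt L,\qquad \theta:=48\sqrt L/\sigma .
$$
In this section and in Section \ref{sec:pf-smooth}, constants depend only on $K$. We consider a sum $S=\sum_i\zeta_i+G$ of finitely many independent centered vectors, where $G$ is Gaussian and may vanish. For a sufficiently small $c_0=c_0(K)>0$, we assume:
\begin{itemize}
\item[(S.1)] $\|\zeta_i\|_\infty\le\delta_0$ for all $i$, and $1/2\le\Var(S_j)\le3$ for all $j$;
\item[(S.2)] $\|\Cov(S)-\Gamma\|_\infty\le c_0\sigma^2$ for some matrix $\Gamma\succeq\sigma^2I_d$;
\item[(S.3)] $\max_j\sum_i\E\zeta_{ij}^4\le c_0\sigma^4/L$.
\end{itemize}
Write $\Lambda_S:=\max_j\sum_i\E|\zeta_{ij}|^3$.

Fix a nonempty rectangle $A=\prod_j[a_j,b_j]$ with finite endpoints. Its $2d$ faces are indexed by $\ell=(j,\pm)$, and we set
$$
z_{(j,+)}(x):=x_j-b_j,\qquad z_{(j,-)}(x):=a_j-x_j,\qquad M:=\max_\ell z_\ell .
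$$
Thus $A=\{M\le0\}$. Define
\begin{equation}\label{eq:omega}
V_1:=\sum_\ell e^{\theta z_\ell},\qquad V_2:=\sum_\ell e^{2\theta z_\ell},\qquad
\omega_\ell:=e^{\theta z_\ell}\frac{(1+V_1)^8}{(1+V_2)^5}.
\end{equation}
The \emph{weights} of $S$ are
$$
w_\ell(S):=\theta\,\E\omega_\ell(S)+1/d,\qquad w_j(S):=w_{(j,+)}(S)+w_{(j,-)}(S).
$$

\begin{lemma}[Local Anti-Concentration]\label{l:local}
For $\ell=(j,\pm)$, every interval $I$, and $\tilde S$ equal to $S$ or to any $S^{(i)}$,
$$
\E\big[1\{\tilde S_j\in I\}\,\omega_\ell(\tilde S)\big]\le C(|I|+\Lambda_S)\,w_\ell(S).
$$
\end{lemma}

\begin{lemma}[Total Weight]\label{l:total}
We have $\sum_\ell w_\ell(S)\le C\,\E\|S\|_\infty$.
\end{lemma}

\begin{lemma}[Smoothing]\label{l:smooth}
Let $0<s\le2/\theta$ and $h_s(x):=\P(x+sN\in A)$. Then
\begin{equation}\label{eq:sm0}
\E|1_A(S)-h_s(S)|\le C(s+\Lambda_S)\sum_\ell w_\ell(S).
\end{equation}
Moreover, for all $i$ and $j$, for $1\le m\le4$, and for $\|y\|_\infty\le\delta_0$,
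\begin{equation}\label{eq:sm}
\sum_{k_2,\dots,k_m}\E\big|\partial_{jk_2\dots k_m}h_s(S^{(i)}+y)\big|\le Cs^{-m}(s+\Lambda_S)\,w_j(S).
\end{equation}
\end{lemma}

\begin{remark}[Relation to Previous Work]
The mixed smoothing inequalities of \cite{CCK23} hold pointwise. They cost a factor $\sqrt L/s$ per derivative and tolerate shifts of size $s/\sqrt L$. In contrast, \eqref{eq:sm} holds in expectation, costs $1/s$ per derivative, and tolerates shifts of size $\sigma/\sqrt L$ however small $s$ is. This is what removes the envelope from the final bound. The proof of Lemma \ref{l:local} is a weighted form of the concentration inequality approach to Stein's method; see \cite{CS01}.
\end{remark}

\section{Proofs for Section \ref{sec:main}}\label{sec:pf-main}
We shall use the following device several times. A vector $G\sim N(0,\Gamma)$ is the limit in law of $k^{-1/2}\sum_{l\le k}\Gamma^{1/2}\varepsilon_l$, where the $\varepsilon_l$ are independent vectors of independent signs, and the expected norms converge as well. These sums have covariance $\Gamma$ and zero third moments. Their envelopes, aggregate absolute third moments and aggregate fourth moments tend to zero. We call them the \emph{sign approximations} of $G$.

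The interpolation is that of \cite{AL}. For $t\in[0,1]$, put
$$
a:=1+t,\qquad p:=\frac{1-t}{(1+t)^2},\qquad Y_t:=\sum_ia\eta_i\xi_i,
$$
where the $\eta_i$ are independent Bernoulli$(p)$ variables, independent of everything else. Then $Y_0=W$, $Y_1=0$, $|\dot p|\le3$, and
\begin{equation}\label{eq:calib}
pa^2=1-t,\qquad pa^3=1-t^2.
\end{equation}
Given an independent vector $G$, put $R:=Y_t+G$. For $f$ with bounded derivatives up to order four, define
$$
\mathcal D_tf:=\frac{d}{du}\Big|_{u=t}\E f(Y_u+G)+\frac12\E\langle\Sigma,\nabla^2f(R)\rangle .
$$

\begin{lemma}\label{l:path}
Let $\|\xi_i\|_\infty\le\delta$ and $F_i(y):=\E f(R^{(i)}+y)$. Suppose that there are $\lambda>0$ and $u_1,\dots,u_d\ge0$ such that
\begin{equation}\label{eq:B}
\sum_{k_2,\dots,k_m}|\partial_{jk_2\dots k_m}F_i(y)|\le\lambda^{m-1}u_j
\end{equation}
for all $i,j$, for $m=2,3,4$, and for $\|y\|_\infty\le2\delta$. Then, with $\Psi_\lambda(x):=\min(\lambda^3x^4,\lambda x^2)$ and a universal constant $C$,
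\begin{align}
|\mathcal D_tf|&\le C\big(\lambda D+t\lambda^2\gamma_3+\lambda^3\gamma_4\big)\sum_ju_j,\label{eq:path1}\\
|\mathcal D_tf|&\le C\sum_ju_j\Big(\lambda D+t\lambda^2\Lambda+\sum_i\E\Psi_\lambda(\xi_{ij})\Big).\label{eq:path2}
\end{align}
\end{lemma}

\begin{proof}
Put $\phi_i(r):=\E F_i(r\xi_i)$, so that $\phi_i'(0)=0$. Since $\Sigma_W=\sum_i\E\xi_i\xi_i^T$,
\begin{multline}\label{eq:Dt}
\mathcal D_tf=\sum_i\Big\{\dot p\,(\phi_i(a)-\phi_i(0))+p\,\phi_i'(a)+\frac12\E\nabla^2F_i(a\eta_i\xi_i)[\xi_i',\xi_i']\Big\}\\
+\frac12\E\langle\Sigma-\Sigma_W,\nabla^2f(R)\rangle .
\end{multline}
By \eqref{eq:B}, the last term is at most $\lambda D\sum_ju_j$ in absolute value.

For a vector $v$, let $\bar v$ keep the coordinates with $|v_j|\le1/\lambda$ and set the others to zero. Put $e(v):=\sum_ju_j\Psi_\lambda(v_j)$. We claim that for $\|v\|_\infty,\|\tilde v\|_\infty\le\delta$ and $0\le r\le2$,
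\begin{equation}\label{eq:taylor}
\nabla^2F_i(rv)[\tilde v,\tilde v]=\nabla^2F_i(0)[\tilde v,\tilde v]+r\nabla^3F_i(0)[\bar v,\bar{\tilde v},\bar{\tilde v}]+O(e(v)+e(\tilde v)).
\end{equation}
First, replacing the direction $\tilde v$ by $\bar{\tilde v}$ in either Hessian costs at most $2\lambda\sum_ju_j\tilde v_j^21\{|\tilde v_j|>1/\lambda\}\le2e(\tilde v)$. Next, replacing the point $rv$ by $r\bar v$ costs at most $2\sum_ju_j|v_j-\bar v_j|\le2e(v)$, by \eqref{eq:B} with $m=3$. Finally, Taylor's formula in $r\bar v$ leaves a remainder $O(\lambda^3\sum_ju_j(\bar v_j^4+\bar{\tilde v}_j^4))$, by \eqref{eq:B} with $m=4$ and the inequality of arithmetic and geometric means. This proves \eqref{eq:taylor}.

Write
$$
\alpha_i:=\E\nabla^2F_i(0)[\xi_i,\xi_i],\qquad \tau_i:=\E\nabla^3F_i(0)[\bar\xi_i,\bar\xi_i,\bar\xi_i],\qquad e_i:=\E e(\xi_i).
$$
Taking $v=\tilde v=\xi_i$ in \eqref{eq:taylor} gives $\phi_i''(r)=\alpha_i+r\tau_i+O(e_i)$. Taking $v=\xi_i$ and $\tilde v=\xi_i'$ gives
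$$
\E\nabla^2F_i(a\eta_i\xi_i)[\xi_i',\xi_i']=\alpha_i+O(e_i).
$$
Here the cubic term is $O(e_i)$ because $\E\bar\xi_i=-\E(\xi_i-\bar\xi_i)$. By \eqref{eq:calib}, the $i$th brace in \eqref{eq:Dt} therefore equals
$$
\frac{\alpha_i}2\Big(\frac{d}{dt}(pa^2)+1\Big)+\frac{\tau_i}6\frac{d}{dt}(pa^3)+O(e_i)=-\frac t3\tau_i+O(e_i).
$$
Since $|\tau_i|\le\lambda^2\sum_ju_j\E|\xi_{ij}|^3$, we obtain \eqref{eq:path2}.

For \eqref{eq:path1}, repeat the argument without truncation, that is, with $\bar v:=v$ and $e(v):=\lambda^3\sum_ju_jv_j^4$. The tensor $T:=\E\nabla^3f(R)=\E\nabla^3F_i(a\eta_i\xi_i')$ does not depend on $i$. By \eqref{eq:B}, $\tau_i=\E T[\xi_i,\xi_i,\xi_i]+O(e_i)$. It remains to note that $|\sum_i\E T[\xi_i,\xi_i,\xi_i]|\le\gamma_3\lambda^2\sum_ju_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Constants depend only on $\kappa$. Take $K:=3\kappa$, and let $c_0=c_0(K)\le1/4$ be as in Section \ref{sec:smooth}.

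\medskip\noindent\textbf{Step 1.} We reduce the theorem to the following claim. Suppose that $0<\sigma\le1$, $\Sigma\succeq2\sigma^2I_d$, $1\le\Sigma_{jj}\le2$, and
\begin{equation}\label{eq:regime}
\|\xi_i\|_\infty\le\delta:=\frac{K\sigma}{2\sqrt L},\qquad D\le c_0\sigma^2,\qquad\gamma_3\le\sigma^3,\qquad\gamma_4\le\frac{c_0\sigma^4}{2L}.
\end{equation}
Then, with $\theta=48\sqrt L/\sigma$,
\begin{equation}\label{eq:claim}
\varrho_\Sigma\le Cg\big(\theta D+\theta^2\gamma_3+\theta^3\gamma_4+\Lambda/\sigma^2\big).
\end{equation}

To deduce the theorem, put
$$
r:=C_1\Big(\frac D{\sigma_*}+\frac{\gamma_3}{\sigma_*^2}+\frac{L\gamma_4}{\sigma_*^3}\Big)>0,\qquad 2\sigma^2:=\sigma_*^2+r^2,
$$
with $C_1$ large. The quantity $gr\sqrt L$ is at most a constant times the asserted bound, so we may assume $r\sqrt L\le1$. Since $\sqrt2\sigma\ge\sigma_*\vee r$, we have
$$
\sigma^2\ge\sigma_*r/2,\qquad\sigma^3\ge\sigma_*^2r/3,\qquad\sigma^4\ge\sigma_*^3r/4.
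$$
Hence $W$ plus a sufficiently fine sign approximation of $rN$ satisfies \eqref{eq:regime}, with $\Sigma+r^2I_d$ in place of $\Sigma$. Also $\E\|Z+rN\|_\infty\le Cg$. We apply the claim and pass to the limit, which is permitted because $W+rN$ has a density. This bounds the distance between $W+rN$ and $Z+rN$ by the right-hand side in the theorem, as $\sigma\ge\sigma_*/\sqrt2$. Lemmas \ref{l:br} and \ref{l:wide} remove $rN$ at the cost of a factor $2$ and an additional term $Cgr\sqrt L$.

\medskip\noindent\textbf{Step 2.} We set up the proof of the claim. By taking monotone limits, it suffices to consider a nonempty, closed and bounded rectangle $A$. Put
$$
t_1:=(\theta\sigma)^{-2},\qquad s_0:=\frac\Lambda{\sigma^2}\wedge\frac1\theta,\qquad s_t^2:=s_0^2+\sigma^2(t\wedge t_1).
$$
Then $s_t\le2/\theta$. Since $\Lambda\le3\delta\le C/\theta$, we also have $0<\Lambda\le Cs_0$. Let $G_t\sim N(0,t\Sigma-\sigma^2(t\wedge t_1)I_d)$ be independent of $Y_t$, and put $R_t:=Y_t+G_t$. Thus $R_0=W$, and $G_t+s_tN$ has the law of $\sqrt tZ+s_0N$.

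The vector $R_t$ satisfies (S.1)--(S.3) with $\delta_0=2\delta$ and $\Gamma=\Sigma-\sigma^2(t\wedge t_1)I_d$, and $\Lambda_{R_t}\le\Lambda$. These facts follow from \eqref{eq:calib}, \eqref{eq:regime} and $pa^4\le2$. By Jensen's inequality, Lemma \ref{l:max} and \eqref{eq:glow},
$$
\E\|R_t\|_\infty\le2\E\|W\|_\infty+g\le C(g+\sqrt{DL}+\delta L)\le Cg.
$$
So Lemma \ref{l:total} gives
\begin{equation}\label{eq:tot}
\sum_jw_j(R_t)\le Cg,\qquad 0\le t\le1 .
\end{equation}

Put $P(t):=\P(Y_t+\sqrt tZ+s_0N\in A)$. Applying \eqref{eq:sm0} and Lemma \ref{l:total} to $W$ and to $Z$, we get
\begin{equation}\label{eq:ends}
|P(0)-\P(W\in A)|+|P(1)-\P(Z\in A)|\le Cg\Lambda/\sigma^2 .
\end{equation}
By the heat equation, $P'(t)=\mathcal D_th_{s_t}$ with $G=G_t$. By \eqref{eq:sm}, condition \eqref{eq:B} holds for $f=h_{s_t}$ with
\begin{equation}\label{eq:choice}
\lambda=1/s_t,\qquad u_j=Cw_j(R_t).
\end{equation}

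\medskip\noindent\textbf{Step 3.} We show that the weights are stable for small times:
\begin{equation}\label{eq:stable}
w_j(R_t)\le Cw_j(W),\qquad 0\le t\le t_1 .
\end{equation}
Fix a face $\ell$. By \eqref{eq:om2} below, $f=\omega_\ell$ satisfies \eqref{eq:B} with $\lambda=\theta$ and $\sum_ju_j\le C\theta\,\E\omega_\ell(R_t)$. Hence \eqref{eq:path1} gives, for $t<t_1$,
\begin{align*}
\Big|\frac d{dt}\E\omega_\ell(R_t)\Big|
&=\Big|\mathcal D_t\omega_\ell-\frac{\sigma^2}2\E\Delta\omega_\ell(R_t)\Big|\\
&\le C\big(\theta^2D+t_1\theta^3\gamma_3+\theta^4\gamma_4+\theta^2\sigma^2\big)\E\omega_\ell(R_t).
\end{align*}
By \eqref{eq:regime}, the factor in parentheses is at most $C/t_1$. Gronwall's inequality yields \eqref{eq:stable}.

\medskip\noindent\textbf{Step 4.} We integrate $P'$. For $t>t_1$ we have $1/s_t\le\theta$. So \eqref{eq:path1}, \eqref{eq:choice} and \eqref{eq:tot} give
$$
\int_{t_1}^1|P'(t)|\,dt\le Cg(\theta D+\theta^2\gamma_3+\theta^3\gamma_4).
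$$
For $t<t_1$ we have $1/s_t\le1/(\sigma\sqrt t)$. The function $\Psi_\lambda$ increases with $\lambda$, and
$$
\int_0^\infty\Psi_{1/(\sigma\sqrt t)}(x)\,dt=\frac{4|x|^3}{\sigma^2}.
$$
By \eqref{eq:stable}, we may use \eqref{eq:path2} with weights that do not depend on $t$. We can therefore integrate separately for each coordinate, which gives
$$
\int_0^{t_1}|P'(t)|\,dt\le C\sum_jw_j(W)\Big(\frac D\sigma+\frac\Lambda{\sigma^2}+\frac1{\sigma^2}\sum_i\E|\xi_{ij}|^3\Big)\le Cg\Big(\frac D\sigma+\frac\Lambda{\sigma^2}\Big).
$$
Together with \eqref{eq:ends}, this proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Assume $\Lambda<\infty$, and put $u:=\kappa\sigma_*/\sqrt L$. Define
$$
\mu_{ij}:=\E\xi_{ij}1\{|\xi_{ij}|\le u\},\qquad \hat\xi_{ij}:=\xi_{ij}1\{|\xi_{ij}|\le u\}-\mu_{ij}.
$$
Hats will denote quantities computed from the $\hat\xi_i$. Then $\|\hat\xi_i\|_\infty\le2u$, $\hat\gamma_3\le\hat\Lambda\le8\Lambda$ and $\hat\gamma_4\le16u\Lambda$. Also $|\mu_{ij}|\le u\wedge(\E|\xi_{ij}|^3/u^2)$, so that
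$$
|\E\xi_{ij}\xi_{ik}-\E\hat\xi_{ij}\hat\xi_{ik}|\le\E|\xi_{ij}\xi_{ik}|1\{|\xi_{ij}|\vee|\xi_{ik}|>u\}+|\mu_{ij}\mu_{ik}|\le\frac{2\E|\xi_{ij}|^3+\E|\xi_{ik}|^3}u .
$$
Thus $\hat D\le D+3\Lambda/u$. Theorem \ref{t1} now bounds $\hat\varrho_\Sigma$ by the first term of the asserted inequality.

Outside the event $\{\max_i\|\xi_i\|_\infty>u\}$ we have $W=\hat W+\mu$, where $\mu:=\sum_i\mu_i$ satisfies $\|\mu\|_\infty\le\Lambda/u^2$. By Lemma \ref{l:wide}, translating a rectangle by $\mu$ changes its Gaussian probability by at most $Cg\Lambda/u^2$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Apply Theorem \ref{t2} with $\kappa=1$, $D=0$ and $\Lambda\le b/\sqrt n$. Bound the last probability by the union bound and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Index the coordinates by $(j,k)\in\{1,\dots,m\}^2$. Let $G_j$ and $N_{jk}$ be independent standard normal variables, and put
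$$
Z_{jk}:=\sqrt{1-\sigma_*^2}\,G_j+\sigma_*N_{jk}.
$$
The covariance $\Sigma$ of $Z$ has smallest eigenvalue $\sigma_*^2$, and $g\asymp\sqrt L$.

Put $a:=\kappa/\sqrt L$. Let $B$ be Bernoulli$(\mu)$ and let $\varepsilon$ be an independent sign. In the three cases, replace the $N_{jk}$ by independent copies of, respectively,
$$
\sqrt{1+\mu}\,N_{11},\qquad \sqrt{1-\mu(1-\mu)a^2}\,N_{11}+a(B-\mu),\qquad \sqrt{1-\mu a^2}\,N_{11}+a\varepsilon B .
$$
Let $F_\mu$ be the distribution function of this variable, and let $H_\mu$ be that of the maximum of the resulting vector. By Taylor's formula, $r(u):=-\partial_\mu F_\mu(u)|_{\mu=0}/\varphi(u)$ equals, respectively,
\begin{gather*}
\frac u2,\qquad \int_0^a\frac{(a-v)^2}2\{(u-v)^2-1\}e^{uv-v^2/2}\,dv,\\
\int_{-a}^a\frac{(a-|v|)^3}{12}\{(u-v)^3-3(u-v)\}e^{uv-v^2/2}\,dv .
\end{gather*}
Let $U$ be the value of $N_{jk}$ at the coordinate where $Z$ is largest, and put $J:=\{x:1/4\le H_0(x)\le3/4\}$. Conditionally on $(G_j)$, the function $H_\mu$ is a product. Differentiating this product and changing variables gives
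\begin{equation}\label{eq:lb}
-\int_J\partial_\mu H_\mu(x)|_{\mu=0}\,dx=\sigma_*\E\big[r(U)1\{\max_{j,k}Z_{jk}\in J\}\big].
\end{equation}

We first show that $|J|\le C/\sqrt L$. We have $H_0=(1-q)^m$, where $q$ is the tail function of $\max_kZ_{1k}$. This variable has a log-concave density, so $-\log q$ is convex. By Gaussian concentration, $q(x^*+u)\le e^{-u^2/2}$ for $u\ge0$, where $x^*$ is the median. On $J$ we have $q\asymp1/m$. Comparing with the chord from $x^*$, we see that the slope of $-\log q$ on $J$ is at least $c\sqrt L$. Its total increase over $J$ is bounded, and the bound on $|J|$ follows.

Next, put $u_0:=\sqrt{\log m}$, so that $a\le0.4u_0$. For large $m$ and $u\ge u_0$, the integrands defining $r$ are nonnegative. Restricting them to $v\in[a/4,a/2]$ gives $r(u)\ge cr_*$, where $r_*$ equals, respectively,
$$
\sqrt L,\qquad a^3Le^{c\kappa},\qquad a^4L^{3/2}.
$$
Since $U\ge\min_j\max_kN_{jk}$, we have $\P(U<u_0)\le m\Phi(u_0)^m\le\exp(-m^{1/3})$. Since $|U|\le\max_{j,k}|N_{jk}|$, we also have $\E r(U)^2\le m^Cr_*^2$. So the event $\{U<u_0\}$ contributes negligibly to \eqref{eq:lb}. Hence for some $x\in J$ and all sufficiently small $\mu$,
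$$
|H_\mu(x)-H_0(x)|\ge c\mu\sigma_*\sqrt L\,r_* .
$$

Finally, regard the Bernoulli part as a single summand. It is bounded by $\sigma_*a$, as \eqref{eq:env} requires. Replace the Gaussian part by a sufficiently fine sign approximation. In case (i), $D=\mu\sigma_*^2$ and $\Lambda\to0$. In case (ii), $D=0$ and $\Lambda\le2\mu(\sigma_*a)^3$. In case (iii), $D=\gamma_3=0$, $\Lambda\to\mu(\sigma_*a)^3$ and $\gamma_4\to\mu(\sigma_*a)^4$. Substituting the values of $r_*$ proves the three assertions.
\end{proof}

\section{Proofs for Section \ref{sec:smooth}}\label{sec:pf-smooth}
We first record some properties of $\omega_\ell$. From
$$
1+V_1\le3de^{\theta M_+},\qquad e^{2\theta M_+}\le1+V_2\le(1+V_1)e^{\theta M_+},
$$
we obtain
\begin{equation}\label{eq:om1}
e^{\theta z_\ell}(1+V_1)^3e^{-5\theta M_+}\le\omega_\ell\le(3d)^8e^{-\theta|z_\ell|}.
\end{equation}
Put $\pi_\ell:=e^{\theta z_\ell}/(1+V_1)$ and $\tilde\pi_\ell:=e^{2\theta z_\ell}/(1+V_2)$. Then
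\begin{equation}\label{eq:grad}
\nabla\log\omega_\ell=\theta\Big(\nabla z_\ell+\sum_{\ell'}(8\pi_{\ell'}-10\tilde\pi_{\ell'})\nabla z_{\ell'}\Big),
\end{equation}
so $\|\nabla\omega_\ell\|_1\le19\theta\omega_\ell$. Each derivative of order $m$ equals $\theta^m\omega_\ell$ times a polynomial in the $\pi$'s and $\tilde\pi$'s. These weights have sums at most one. A shift of size $O(1/\theta)$ changes each of them, and also $\omega_\ell$, by a bounded factor. Hence
\begin{equation}\label{eq:om2}
\sum_{k_1,\dots,k_m}\sup_{\|y\|_\infty\le2\delta_0}|\partial_{k_1\dots k_m}\omega_\ell(x+y)|\le C\theta^m\omega_\ell(x),\qquad 0\le m\le4 .
\end{equation}

In Lemmas \ref{l:local} and \ref{l:total} we may assume $G=0$. Indeed, we can replace $G$ by its sign approximations, halving $c_0$ if necessary, and pass to the limit. The functions $\omega_\ell$ are bounded and continuous, and it is enough to treat open intervals $I$.

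\begin{proof}[Proof of Lemma \ref{l:local}]
We prove the bound for $\tilde S=S$, using only the lower variance bound $\Var(S_j)\ge1/4$. The same argument then applies to $S^{(i)}$, by (S.1) and (S.3), and $\E\omega_\ell(S^{(i)})\le C\E\omega_\ell(S)$ by \eqref{eq:om2}.

Write $\omega:=\omega_\ell$, $\epsilon:=|I|+4\Lambda_S$ and $\Delta_i:=\zeta_i'-\zeta_i$. Let $\chi$ have slope one on the $\epsilon$-neighborhood of $I$ and slope zero elsewhere, and normalize it so that $|\chi|\le2\epsilon$. By exchangeability of $\zeta_i$ and $\zeta_i'$,
\begin{align*}
2\E[S_j\chi(S_j)\omega(S)]
={}&\sum_i\E\big[\Delta_{ij}\{\chi(S_j+\Delta_{ij})-\chi(S_j)\}\omega(S)\big]\\
&+\sum_i\E\big[\Delta_{ij}\chi(S_j+\Delta_{ij})\{\omega(S+\Delta_i)-\omega(S)\}\big].
\end{align*}

Consider the first sum. Let $H(u):=\int_0^{|u|}(v\wedge\epsilon)\,dv$. This function is even and convex, and $H(u/2)\ge u^2/8-|u|^3/(16\epsilon)$. Moreover,
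$$
\Delta_{ij}\{\chi(S_j+\Delta_{ij})-\chi(S_j)\}\ge1\{S_j\in I\}H(\Delta_{ij}).
$$
For every real $x$, convexity and Jensen's inequality give
$$
\E H(\zeta_{ij}'-x)\ge\E H((\zeta_{ij}'-\zeta_{ij})/2)\ge\E H(\zeta_{ij}/2).
$$
The last expressions sum over $i$ to at least $1/32-1/64$. Hence the first sum is at least $\E[1\{S_j\in I\}\omega(S)]/64$.

The segment from $S$ to $S+\Delta_i$ lies within $\delta_0$ of $S^{(i)}$, and $S^{(i)}$ is independent of $\Delta_i$. So the second sum is at most, in absolute value,
$$
2\epsilon\sum_k\Big(\sum_i\E|\Delta_{ij}\Delta_{ik}|\Big)\,\E\sup_{\|y\|_\infty\le2\delta_0}|\partial_k\omega(S+y)|\le C\epsilon\theta\,\E\omega(S).
$$

Finally, Bernstein's inequality gives $\E|S_j|1\{|S_j|>C\sqrt L\}\le d^{-9}$. By \eqref{eq:om1}, the left-hand side of the identity is therefore at most $C\epsilon(\sqrt L\,\E\omega(S)+1/d)$. Combining the three estimates proves the lemma.
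\end{proof}

\begin{proof}[Proof of Lemma \ref{l:total}]
All functions below are evaluated at $S$. For $\ell=(j,\pm)$, let $T_i$ be the variables of Lemma \ref{l:score} for the coordinate $j$. Put $T^\ell:=\pm\sum_iT_i$ and $\partial_\ell:=\pm\partial_j$. We estimate $\E[T^\ell\omega_\ell]$ from both sides.

\medskip\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eq:ibp}
\E[T^\ell\omega_\ell]\ge\E\partial_\ell\omega_\ell-\frac\theta4\E\omega_\ell .
\end{equation}
Since $T_i$ is centered and independent of $S^{(i)}$,
$$
\E[T_i\omega_\ell]=\int_0^1\E\big[T_i\langle\zeta_i,\nabla\omega_\ell(S^{(i)}+u\zeta_i)\rangle\big]du .
$$
We replace the gradient by $\nabla\omega_\ell(S^{(i)}+\zeta_i')$. This vector is independent of $\zeta_i$ and has mean $\E\nabla\omega_\ell(S)$. The total error, summed over $i$, is at most
$$
\sum_{k,l}\Big(\sum_i\E\big[|T_i\zeta_{ik}|(|\zeta_{il}|+|\zeta_{il}'|)\big]\Big)\E\sup_{\|y\|_\infty\le2\delta_0}|\partial_{kl}\omega_\ell(S+y)|
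\le\frac C\sigma\Big(\frac{c_0\sigma^4}L\Big)^{1/2}\theta^2\E\omega_\ell .
$$
Here we used the Cauchy--Schwarz inequality, (S.3) and \eqref{eq:om2}. For small $c_0$, this error is at most $\theta\,\E\omega_\ell/8$. What remains is $\pm\sum_k(\sum_i\E T_i\zeta_{ik})\E\partial_k\omega_\ell$. By Lemma \ref{l:score}, it differs from $\E\partial_\ell\omega_\ell$ by at most $(19/200)\theta\,\E\omega_\ell$. This proves \eqref{eq:ibp}.

\medskip\noindent\textbf{Step 2.} We show that
\begin{equation}\label{eq:tail}
\E[T^\ell\omega_\ell]\le\frac\theta4\E\omega_\ell+\frac C{d^2}.
\end{equation}
Put $\tau:=\sigma\sqrt L$. Since $|\tau T_i|\le2$, we have $\E e^{\tau T^\ell}\le\exp(2\tau^2/\sigma^2)=d^2$.

Tilt the underlying probability by $e^{\tau T^\ell}$, and let $\tilde\E$ denote the new expectation. The $\zeta_i$ remain independent, and the density of each new marginal with respect to the old one is at least $e^{-4}$. So $S_j$ still has variance at least $e^{-4}/2$. The one-dimensional Berry--Esseen theorem then gives
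$$
\tilde\E e^{-\theta|z_\ell|}\le C(1/\theta+\delta_0)\le C/\theta .
$$
As $\tau\theta/4=12L\ge1$, we have $x1\{x>\theta/4\}\le(\theta/4)d^{-12}e^{\tau x}$ for all $x$. With \eqref{eq:om1}, it follows that
$$
\E\big[T^\ell1\{T^\ell>\theta/4\}\omega_\ell\big]\le\frac\theta4d^{-12}(3d)^8d^2\,\frac C\theta\le\frac C{d^2}.
$$
This proves \eqref{eq:tail}.

\medskip\noindent\textbf{Step 3.} Put $\Omega:=\sum_\ell\omega_\ell$ and $\nu:=V_1e^{-\theta M}\ge1$. The variable $\nu$ is a soft count of the faces that nearly attain the maximum $M$. Let $\bar\ell$ be the face opposite to $\ell$. By \eqref{eq:grad},
$$
\partial_\ell\omega_\ell\ge\theta\omega_\ell(1-8\pi_{\bar\ell}-10\tilde\pi_\ell).
$$
We have $\pi_{\bar\ell}\le1/\nu$. Since $\omega_\ell=\Omega e^{\theta z_\ell}/V_1\le\Omega/\nu$, we also have $\sum_\ell\omega_\ell\tilde\pi_\ell\le\Omega/\nu$. Hence $\sum_\ell\partial_\ell\omega_\ell\ge\theta\Omega(1-18/\nu)$. Summing \eqref{eq:ibp} and \eqref{eq:tail} over $\ell$ now gives
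$$
\theta\,\E\Big[\Omega\Big(\frac12-\frac{18}\nu\Big)\Big]\le C.
$$
On $\{\nu\ge72\}$, the inner factor is at least $1/4$. On $\{\nu<72\}$, that factor is at least $-18$, and
$$
\Omega\le Ce^{\theta M+8\theta M_+-10\theta M_+}=Ce^{-\theta|M|}.
$$
By Lemma \ref{l:wide}, we conclude that
$$
\theta\,\E\Omega\le C+C\theta\,\E e^{-\theta|M|}\le C+C\,\E\|S\|_\infty .
$$
Finally, $\E\|S\|_\infty$ is bounded away from zero by (S.1) and (S.3). The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:smooth}]
Cover the line by intervals of length $s$, and apply Lemma \ref{l:local} and \eqref{eq:om2}. For $\tilde S\in\{S,S^{(i)}\}$ and $\|y\|_\infty\le\delta_0$, this gives
\begin{equation}\label{eq:bump}
\E\big[(e^{-|z_\ell|/s}\omega_\ell)(\tilde S+y)\big]\le C(s+\Lambda_S)w_\ell(S).
\end{equation}
It therefore suffices to prove the pointwise bounds
\begin{equation}\label{eq:pt}
|1_A-h_s|\le C\sum_\ell e^{-|z_\ell|/s}\omega_\ell,\qquad
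\sum_{k_2,\dots,k_m}|\partial_{jk_2\dots k_m}h_s|\le\frac C{s^m}\sum_{\ell=(j,\pm)}e^{-|z_\ell|/s}\omega_\ell .
\end{equation}

Since $s\le2/\theta$, we have $\Phi(-|z|/s)\le Ce^{-|z|/s-6\theta|z|}$. On $A$, $1-h_s\le\sum_\ell\Phi(-|z_\ell|/s)$. Off $A$, $h_s\le\Phi(-M/s)$. In both cases the first bound in \eqref{eq:pt} follows from \eqref{eq:om1}.

For the second bound, write $h_s(x)=\prod_k\psi_k(x_k)$ and $z_k:=z_{(k,+)}\vee z_{(k,-)}$. Both endpoints of $[a_k,b_k]$ are at distance at least $|z_k|$ from $x_k$. Hence, for $1\le r\le4$,
$$
|\psi_k^{(r)}|\le Cs^{-r}e^{-|z_k|/s}e^{\theta z_k}e^{-5\theta(z_k)_+},\qquad 0\le\psi_k\le1\wedge Ce^{-5\theta(z_k)_+}.
$$
The coordinate attaining $M$ supplies a factor $Ce^{-5\theta M_+}$, whether or not it is differentiated. So
$$
|\partial_{jk_2\dots k_m}h_s|\le Cs^{-m}e^{-|z_j|/s}e^{-5\theta M_+}\prod_{k\in\{j,k_2,\dots,k_m\}}e^{\theta z_k},
$$
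where the product is over distinct indices. Summing over $k_2,\dots,k_m$ gives at most
$$
Cs^{-m}e^{-|z_j|/s}e^{\theta z_j}(1+V_1)^3e^{-5\theta M_+}.
$$
Now apply \eqref{eq:om1} to the face $\ell=(j,\pm)$ for which $z_\ell=z_j$.
\end{proof}

\section{Auxiliary Lemmas}\label{sec:aux}
\begin{lemma}\label{l:score}
Let $S=\sum_i\zeta_i$ satisfy (S.2) and (S.3) with a sufficiently small universal $c_0$. For every $j$ there are centered variables $T_i=T_i(\zeta_i)$ such that
$$
|T_i|\le\frac2{\sigma\sqrt L},\qquad\sum_i\E T_i^2\le\frac1{\sigma^2},\qquad\max_k\Big|\sum_i\E T_i\zeta_{ik}-1\{k=j\}\Big|\le\frac1{200}.
$$
\end{lemma}
\begin{proof}
Centering does not change $\E T_i\zeta_i$. So it suffices to find uncentered variables with $|T_i|\le1/(\sigma\sqrt L)$ and $\sum_i\E T_i^2\le\sigma^{-2}$. The corresponding vectors $\sum_i\E T_i\zeta_i$ form a convex set $\mathcal C$ that contains $0$.

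Put $\epsilon:=1/400$. Suppose that the $\ell_\infty$-distance from the $j$th unit vector to $\mathcal C$ exceeds $\epsilon$. By separation, there is $y$ with $\|y\|_1=1$ and
$$
y_j>\epsilon+\sup_{x\in\mathcal C}\langle y,x\rangle\ge\epsilon .
$$
Put $\chi_i:=\langle y,\zeta_i\rangle$ and $v^2:=\sum_i\E\chi_i^2$, and take $c_0\le\epsilon^4/16$. By (S.2), $v^2\ge\sigma^2(y_j^2-c_0)$. Hence $v/\sigma\ge y_j-\epsilon/2\ge\epsilon/2$. By (S.3) and Jensen's inequality, $\sum_i\E\chi_i^4\le c_0\sigma^4/L$.

The variables $T_i:=(\sigma v)^{-1}\chi_i1\{|\chi_i|\le v/\sqrt L\}$ are admissible, and
$$
\sum_i\E T_i\chi_i\ge\frac v\sigma-\frac L{\sigma v^3}\sum_i\E\chi_i^4\ge y_j-\frac\epsilon2-\frac{8c_0}{\epsilon^3}\ge y_j-\epsilon .
$$
This contradicts the choice of $y$.
\end{proof}

The next lemma is a version of \cite[Lemma 3.1]{HC}, which builds on \cite{AL,CCKKa}. We include its short proof.

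\begin{lemma}\label{l:wide}
Let $S=\sum_i\zeta_i$ be a sum of independent centered vectors with $\|\zeta_i\|_\infty\le\delta$ and $\min_j\Var(S_j)\ge v>0$. Let $M(x):=\max_j\{(x_j-b_j)\vee(a_j-x_j)\}$ for arbitrary real $a_j,b_j$. Then for every interval $I$,
$$
\P(M(S)\in I)\le2v^{-1}(|I|+4\delta)\E\|S\|_\infty .
$$
For Gaussian $S$, the same holds with $\delta=0$.
\end{lemma}
\begin{proof}
Let $\phi''$ be the indicator of the $2\delta$-neighborhood of $I$, with $\phi'(-\infty)=0$. Suppose that $M=M(S)$ is attained at the coordinate $j$ with the sign $\varepsilon$. Put $\Delta_i:=\zeta_i'-\zeta_i$. Then
$$
\phi(M(S+\Delta_i))-\phi(M)\ge\phi(M+\varepsilon\Delta_{ij})-\phi(M)\ge\phi'(M)\varepsilon\Delta_{ij}+\tfrac12\Delta_{ij}^21\{M\in I\}.
$$
The left-hand side has mean zero. Integrating first over $\zeta_i'$ and summing over $i$, we get $\frac v2\P(M\in I)\le\E[\phi'(M)\varepsilon S_j]$. This proves the bound, as $0\le\phi'\le|I|+4\delta$. The Gaussian case follows by sign approximation.
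\end{proof}

\begin{lemma}\label{l:br}
Let $V$ be independent of $W$ and $Z$, with $\P(\|V\|_\infty\le r)\ge3/4$. Then
\begin{multline*}
\sup_{A\in\mathcal R}|\P(W\in A)-\P(Z\in A)|\le2\sup_{A\in\mathcal R}|\P(W+V\in A)-\P(Z+V\in A)|\\
+2\sup_{a,b\in\R^d}\P(0<M(Z)\le2r),
\end{multline*}
with $M$ as in Lemma \ref{l:wide}.
\end{lemma}
\begin{proof}
This is the smoothing inequality for orthants in \cite[Section 11]{CCK23}, a version of \cite[Lemma 11.4]{BR}, applied to $(W,-W)$, $(Z,-Z)$ and $(V,-V)$.
\end{proof}

\begin{lemma}\label{l:max}
If $\|\xi_i\|_\infty\le\delta$ for all $i$, then $\E\|W\|_\infty\le C(g+\sqrt{DL}+\delta L)$ with a universal constant $C$.
\end{lemma}
\begin{proof}
Let $Z_W\sim N(0,\Sigma_W)$. Generic chaining with Bernstein's inequality and the majorizing measure theorem \cite{T21} give $\E\|W\|_\infty\le C(\E\|Z_W\|_\infty+\delta L)$; see also \cite[Lemma 3.1]{HC}. The quantitative Sudakov--Fernique inequality \cite{C05} gives $\E\|Z_W\|_\infty\le g+C\sqrt{DL}$.
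\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} P. M. Aronow and P. Lopatto (2026). Optimal central limit theorem for bounded random variables in high dimensions. arXiv:2609.07067.
\bibitem{BR} R. N. Bhattacharya and R. Ranga Rao (1976). \emph{Normal Approximation and Asymptotic Expansions}. Wiley.
\bibitem{C05} S. Chatterjee (2005). An error bound in the Sudakov--Fernique inequality. arXiv:math/0510424.
\bibitem{CS01} L. H. Y. Chen and Q.-M. Shao (2001). A non-uniform Berry--Esseen bound via Stein's method. \emph{Probab. Theory Related Fields} 120, 236--254.
\bibitem{CCK13} V. Chernozhukov, D. Chetverikov and K. Kato (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41, 2786--2819.
\bibitem{CCK17} V. Chernozhukov, D. Chetverikov and K. Kato (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45, 2309--2352.
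\bibitem{CCKKa} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
\bibitem{CCKKb} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike (2026). High-dimensional Gaussian approximation over rectangles under a pairwise correlation gap. arXiv:2612.39623.
\bibitem{CCK23} V. Chernozhukov, D. Chetverikov and Y. Koike (2023). Nearly optimal central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Appl. Probab.} 33, 2374--2425. Numbering refers to the arXiv version.
\bibitem{FK21} X. Fang and Y. Koike (2021). High-dimensional central limit theorems by Stein's method. \emph{Ann. Appl. Probab.} 31, 1660--1686.
\bibitem{HC} H. He and G. Cheng (2026). The optimal rate in the high-dimensional central limit theorem for rectangles. arXiv:2612.19649.
\bibitem{KR20} A. K. Kuchibhotla and A. Rinaldo (2020). High-dimensional CLT for sums of non-degenerate random vectors: $n^{-1/2}$-rate. arXiv:2009.13673.
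\bibitem{L22} M. E. Lopes (2022). Central limit theorem and bootstrap approximation in high dimensions: near $1/\sqrt n$ rates via implicit smoothing. \emph{Ann. Statist.} 50, 2492--2513.
\bibitem{LM} M. E. Lopes and R. Masini (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.
\bibitem{T21} M. Talagrand (2021). \emph{Upper and Lower Bounds for Stochastic Processes}, 2nd ed. Springer.
\end{thebibliography}
\end{document}
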